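\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Fbf}{\mathbf{F}}
\newcommand{\Nrm}{\mathrm{N}}
\newcommand{\Irm}{\mathrm{I}}
\newcommand{\Zrm}{\mathrm{Z}}
\newcommand{\Brm}{\mathrm{B}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\pbf}{\mathbf{p}}
\newcommand{\Lsc}{\mathscr{L}}
\newcommand{\Hsc}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\wkto}{\overset{\ast}{\rightharpoonup}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\Linf}[1]{\Vert #1\Vert_{\Lrm^\infty}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Lip}{Lip}
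\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem*}{Theorem}
{\theoremstyle{remark}\newtheorem*{remark}{Remark}}
\numberwithin{equation}{section}

\begin{document}

\title[The Sharp Space-Time Connectivity Theorem]{The Sharp Space-Time Connectivity Theorem for Normal and Integral Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Space-Time Connectivity Theorem for normal currents with the optimal constant $1$ in the estimate for the slices, along the full sequence, and with trajectories that solve the geometric transport equation. The ambient set may be a compact Lipschitz neighbourhood retract, the closure of a $\Crm^0$ domain, or a compact subanalytic set. For integral $k$-currents in Lipschitz neighbourhood retracts there is a dichotomy: The constant is $1$ if $k\le 1$, whereas for each $k \geq 2$ no constant works for all retracts.
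\end{abstract}

\maketitle

\section{Introduction}

Bonicatto, Rindler and Turnbull \cite[Theorem 5.4]{BRT} proved the following \emph{Space-Time Connectivity Theorem} (the notation is explained in Section \ref{s:Prelims}):

\begin{theorem*}
Let $K\subset\R^d$ be a compact Lipschitz neighbourhood retract. Suppose that the cycles $T_j\in\Zrm_k(K)$ have bounded masses, that $T_j\wkto T$, and that $T-T_j\in\Brm_k(K)$ for large $j$. Then, along a subsequence, there are Lipschitz trajectories $S_j$ in $K$ from $T_j$ to $T$ with
\begin{equation}\label{Old}
\Var(S_j)\to0,\qquad \limsup_{j\to\infty}\Linf{S_j}\le C\cdot\limsup_{j\to\infty}\Mbf(T_j),
\end{equation}
where $C$ depends on $k$, $d$, and $K$.
\end{theorem*}

This is a dynamical version of a classical theorem of Federer and Fleming \cite{FF}, and it is the counterpart for normal currents of a result of Rindler \cite[Theorem 5.1]{Rindler} on integral currents. Both were motivated by dislocation motion. There $k=1$ and $d=3$, the variation $\Var(S)$ models the dissipation, and $\Linf{S}$ is the largest total length of the dislocations during the motion.

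The theorem leaves three questions open. First, the constant $C$ comes from the deformation theorem and from a retraction onto $K$, and one would like to know whether any mass needs to be created at all. Second, a trajectory of normal currents need not \emph{move} its slices, since it may let one cycle fade out while another fades in. Motion is expressed by the geometric transport equation of \cite{BDR},
\begin{equation}\label{GTE}
\frac{\di}{\di t}S(t)+\mathcal{L}_{b_t}S(t)=0,\qquad \mathcal{L}_{b_t}S(t)=-\partial(b_t\wedge S(t)).
\end{equation}
Trajectories driven by a velocity field $b$ in this way will be called \emph{advected}; their \emph{action} $\Act(S,b)=\iint|b_t|\dd\Vert S(t)\Vert\dd t$ dominates the variation. Third, the hypothesis on $K$ excludes sets with cusps.

Our main result, of which Theorem \ref{tm:Full} is a more general form, addresses all three.

\begin{theorem}[Sharp Space-Time Connectivity Theorem]\label{tm:Main}
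Let the compact set $K\subset\R^d$ be a Lipschitz neighbourhood retract, the closure of a $\Crm^0$ domain, or subanalytic. Suppose that the cycles $T_j\in\Zrm_k(K)$ have bounded masses, that $T_j\wkto T$, and that $T-T_j\in\Brm_k(K)$ for $j\ge j_0$. Then the following hold.
\begin{enumerate}
\item[(i)] For every $j\ge j_0$ there is a Lipschitz trajectory $S_j$ in $K$ from $T_j$ to $T$ with
\[
\Var(S_j)=\Fbf^\circ_K(T-T_j)\to0,\qquad \Linf{S_j}=\max\{\Mbf(T_j),\Mbf(T)\}.
\]
Both values are the least possible.
\item[(ii)] For every $j\ge j_0$ there is a Lipschitz trajectory $S_j'$ in $K$ from $T_j$ to $T$, advected by a field $b_j$, such that
\[
\Var(S_j')=\Act(S_j',b_j)\to0,\qquad \Linf{S'_j}-\Mbf(T_j)\to0.
\]
\end{enumerate}
\end{theorem}

In particular, \eqref{Old} holds with $C=1$ and without passing to a subsequence. The trajectory in (i) is a linear interpolation. This elementary observation also extends the Equality Theorem \cite[Theorem 5.3]{BRT} from $\Crm^0$ domains to all compact sets, but the resulting trajectory is of the fading kind. Part (ii) shows that the same asymptotic bounds can be achieved by actual motion.

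Both constructions divide a current into small fractions, which is impossible for integral currents. It is therefore natural to ask whether $C=1$ for integral trajectories as well. For general retracts, the answer depends on $k$:

\begin{theorem}\label{tm:Integral}
\begin{enumerate}
\item[(i)] Let $K$ be a compact Lipschitz neighbourhood retract and let $T_j\wkto T$ be integral $k$-cycles in $K$ with bounded masses. Suppose that $k\le1$, or that $K$ is the closure of a Lipschitz domain, or that no weak* limit point of the measures $\Vert T_j\Vert$ has an atom. Then, for all large $j$, there are integral Lipschitz trajectories $S_j$ in $K$ from $T_j$ to $T$ with
\[
\Var(S_j)\to0,\qquad\Linf{S_j}-\Mbf(T_j)\to0.
\]
\item[(ii)] For every $k\ge2$ and $C>0$ there are a compact Lipschitz neighbourhood retract $K\subset\R^{k+8}$, bi-Lipschitz equivalent to $[-1,1]^{k+2}$, and integral $k$-cycles $T_j\wkto0$ in $K$ with $\Mbf(T_j)=1$, such that every integral Lipschitz trajectory $S$ in $K$ from any $T_j$ to $0$ satisfies $\Linf{S}\ge C$.
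\end{enumerate}
\end{theorem}

Let us describe the proofs and their relation to earlier work. The passage from a path of cycles to a normal space-time current appears in \cite[Section 6]{BDR}, and we use a simple instance of it. To obtain advected trajectories we sweep a filling with hyperplanes. The slices of a filling may have unbounded mass, so we average the sweep in time, and we do so against a \emph{singular} measure in order to retain a velocity field. A by-product is a formula of Benamou--Brenier type for $\Fbf_K^\circ$ (Corollary \ref{cr:BB}). Dynamical distances of this kind between currents go back to Kampschulte \cite{Kampschulte}; the point here is the constraint to $K$ and the sharp bound on the slices. The recent work \cite{BRT2} also contains nearly sharp $\Lrm^\infty$-estimates, but these concern the approximation of a given trajectory.

To go beyond retracts we replace the deformation theorem by an induction on the dimension, in the spirit of Wenger \cite{Wenger}. Theorem \ref{tm:Integral}(i) adapts the cell-by-cell interpolation of Almgren--Pitts theory \cite[Section 3]{Pitts}. The counterexample in Theorem \ref{tm:Integral}(ii) rests on a connected periodic cycle whose mean orientation is not simple. Such a cycle cannot be removed gradually without creating a comparable amount of mass elsewhere. This resembles the metastability of incompatible phases studied by Ball and James \cite{BallJames}. We do not determine the smallest ambient dimension in which such examples exist.

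\section{Preliminaries}\label{s:Prelims}

\subsection{Currents}
We use the notation of \cite{BRT} and the theory in \cite[Chapter 4]{Federer}. For compact $K\subset\R^d$, the normal and integral $k$-currents supported in $K$ form the spaces $\Nrm_k(K)$ and $\Irm_k(K)$. The \textbf{cycles} and \textbf{boundaries} are $\Zrm_k(K):=\Nrm_k(K)\cap\ker\partial$ and $\Brm_k(K):=\partial\Nrm_{k+1}(K)$; every $0$-current counts as a cycle. We write $T=\vec T\Vert T\Vert$, where $\vec T$ has unit mass norm, and set
\begin{align*}
\Fbf_K(T)&:=\inf\{\Mbf(T-\partial R)+\Mbf(R):R\in\Nrm_{k+1}(K)\},\\
\Fbf^\circ_K(T)&:=\inf\{\Mbf(R):R\in\Nrm_{k+1}(K),\ \partial R=T\}.
\end{align*}
By weak* compactness, both infima are attained when finite. For smooth functions $\varphi$ we have
\begin{equation}\label{Product}
\partial(\varphi T)=\varphi\,\partial T-T\res\di\varphi.
\end{equation}
A current $R$ is \textbf{simple} if $\vec R$ is a simple multivector $\Vert R\Vert$-a.e. This is automatic in dimensions $1$, $d-1$, and $d$, and for rectifiable currents, which we allow to have real multiplicities.

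A \textbf{$\Crm^0$ domain} is a bounded domain $\Omega$ that is locally the strict epigraph of a continuous function. We shall only use that each $x\in\overline\Omega$ admits $\varrho>0$ and a unit vector $v$ with
\begin{equation}\label{Good}
y+tv\in\Omega\qquad\text{for } y\in\overline\Omega\cap B(x,\varrho),\ 0<t<\varrho.
\end{equation}

\subsection{Space-Time Trajectories}
Let $\pbf(t,x):=x$ on $\R^{1+d}$ and let $e_0$ be the unit time vector. For $S\in\Nrm_{1+k}([0,1]\times K)$, let $S(t)$ be the pushforward under $\pbf$ of the slice of $S$ at time $t$, and put
\[
\Var(S;I):=\int_{I\times\R^d}\Vert\pbf\vec S\Vert\dd\Vert S\Vert,\qquad \Linf{S}:=\esssup_{t\in[0,1]}\Mbf(S(t)),
\]
and $\Var(S):=\Var(S;[0,1])$. We call $S$ a \textbf{Lipschitz trajectory} in $K$ from $T_0$ to $T_1$ if $\partial S=\delta_1\times T_1-\delta_0\times T_0$, $\Linf S<\infty$, $\Vert S\Vert(\{0,1\}\times\R^d)=0$, and $t\mapsto\Var(S;(0,t))$ is Lipschitz. It is \textbf{integral} if $S$ is an integral current, in which case almost every $S(t)$ is an integral cycle. The \textbf{deformation distance} $\di_K(T_0,T_1)$ is the infimum of $\Var(S)$ over all Lipschitz trajectories in $K$ from $T_0$ to $T_1$.

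We need the following facts from \cite[Sections 3--5]{BRT}. Every Lipschitz trajectory satisfies
\begin{equation}\label{Lower}
\Var(S)\ge\Fbf_K^\circ(T_1-T_0),\qquad\Linf S\ge\max\{\Mbf(T_0),\Mbf(T_1)\}.
\end{equation}
For a.e.\ $t$ we have $S(t)=T_0+\partial\pbf_*(S\res([0,t)\times\R^d))$. Hence, for each test form $\omega$, the function $t\mapsto S(t)(\omega)$ has a continuous representative, with endpoint values $T_0(\omega)$ and $T_1(\omega)$. Affine changes of time preserve $\Var$ and the $\Lrm^\infty$ norm. Under concatenation, variations add and the $\Lrm^\infty$ norm is the largest of those of the pieces.

If $Z$ is a $k$-cycle with $k\ge1$ and $p\in\R^d$, the \textbf{cone} $Z\triangleright p$ is the image of $\cur{0,1}\times Z$ under $(t,x)\mapsto(t,(1-t)x+tp)$. It is a Lipschitz trajectory from $Z$ to $0$ with
\begin{equation}\label{Cone}
\Var(Z\triangleright p)\le\int|x-p|\dd\Vert Z\Vert,\qquad\Linf{Z\triangleright p}\le\Mbf(Z).
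\end{equation}
Pushing a trajectory forward by $\mathrm{id}_\R\times\sigma$ multiplies its variation and $\Lrm^\infty$ norm by at most $\Lip(\sigma)^{k+1}$ and $\Lip(\sigma)^k$, respectively. All these operations preserve integrality.

\begin{definition}
A Lipschitz trajectory $S$ is \textbf{advected} by a Borel field $b\colon[0,1]\times\R^d\to\R^d$ if
\[
\Act(S,b):=\int_0^1\!\!\int|b_t|\dd\Vert S(t)\Vert\dd t<\infty\quad\text{and}\quad S=\int_0^1\delta_t\times\big((e_0+b_t)\wedge S(t)\big)\dd t .
\]
\end{definition}

In this case $\Var(S)\le\Act(S,b)$. Testing $\partial S$ with forms $\psi(t)\omega(x)$ shows that the slices are a weak solution of \eqref{GTE} in the sense of \cite{BDR}.

\subsection{Rectifiable Fillings}
The first step of the next proof is the iterated polyhedral approximation used by Alberti and Marchese \cite{AM}.

\begin{lemma}\label{lm:Rect}
Let $K$ be as in Theorem \ref{tm:Main}. There is $\Lambda=\Lambda(k,K)$ such that, for all $R\in\Nrm_{k+1}(K)$ and $\eta>0$, there is a rectifiable $R'\in\Nrm_{k+1}(K)$ with
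\[
\partial R'=\partial R,\qquad\Mbf(R')\le\Lambda\Mbf(R)+\eta.
\]
For closures of $\Crm^0$ domains and for subanalytic sets one can take $\Lambda=1$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $R_0$ be a flat chain of finite mass with compact support in an open set $U$, and set $\eta_i:=2^{-i-2}\eta$. By \cite[4.1.23]{Federer} we can successively write $R_i=P_i+R_{i+1}+\partial A_i$, where $P_i$ is polyhedral and
\[
\Mbf(P_i)\le\Mbf(R_i)+\eta_i,\qquad\Mbf(R_{i+1})+\Mbf(A_i)\le\eta_i,
\]
with all supports in a fixed compact subset of $U$. The sum $\sum_iP_i$ is rectifiable, has boundary $\partial R_0$, and has mass at most $\Mbf(R_0)+\eta$.

\textbf{Step 2.} If $\sigma\colon U\to K$ is a Lipschitz retraction, we apply Step 1 to $R$ and push the result forward by $\sigma$.

\textbf{Step 3.} Let $K=\overline\Omega$. Take a finite smooth partition of unity $(\varphi_i)$ on $K$ subordinate to balls as in \eqref{Good}, with directions $v_i$. For small $s>0$, the current $\tilde R:=\sum_i(\mathrm{id}+sv_i)_*(\varphi_iR)$ has compact support in $\Omega$ and mass at most $\Mbf(R)$. The homotopy formula gives $R_1\in\Nrm_{k+1}(K)$ with $\partial R=\partial\tilde R+\partial R_1$ and $\Mbf(R_1)=O(s)$. Apply Step 1 to $\tilde R$ in $\Omega$, repeat the procedure with $R_1$, and continue with summable errors. The sum of the resulting rectifiable currents is as required.

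\textbf{Step 4.} A compact subanalytic set is a finite union of analytic submanifolds \cite{BM}. So $K$ is a countable disjoint union of Borel sets $E_i$, each relatively compact in a smooth submanifold $\Gamma_i\subset K$. On a small neighbourhood $U_i$ of $\overline{E_i}$, the nearest-point projection $\pi_i$ onto $\Gamma_i$ is smooth and $\Vert D\pi_i\Vert\le1+\eta$. The current $R_i:=R\res E_i$ is a flat chain and $(\pi_i)_*R_i=R_i$, see \cite[4.1.17, 4.1.15]{Federer}. Let $R_i'$ be obtained from $R_i$ by Step 1 in $U_i$, with summable errors. Then $\sum_i(\pi_i)_*R_i'$ is rectifiable, is supported in $K$, has boundary $\partial R$, and has mass at most $(1+\eta)^{k+1}(\Mbf(R)+\eta)$. This suffices since $\eta$ is arbitrary.
\end{proof}

\section{Optimal Trajectories}

Throughout this section $K\subset\R^d$ is an arbitrary compact set.

\subsection{The Equality Theorem on Compact Sets}
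Let $J=[t_0,t_1]$, and let $(X_t)_{t\in J}$ and $(Y_t)_{t\in J}$ be weakly measurable families of $k$- and $(k+1)$-currents in $K$ with essentially bounded masses. Define
\begin{equation}\label{Ansatz}
S:=\int_J\delta_t\times(e_0\wedge X_t+Y_t)\dd t.
\end{equation}
That is, $S(\alpha_t+\di t\wedge\beta_t)=\int_JY_t(\alpha_t)+X_t(\beta_t)\dd t$ for time-dependent spatial forms $\alpha_t,\beta_t$. Then $\Vert S\Vert$ charges no set $\{t\}\times\R^d$. Lebesgue's differentiation theorem and the definition of the variation give
\begin{equation}\label{AnsatzProps}
S(t)=X_t\quad\text{for a.e.\ }t,\qquad\Var(S;I)=\int_I\Mbf(Y_t)\dd t.
\end{equation}

\begin{lemma}\label{lm:Bdry}
If the $X_t$ are cycles, $t\mapsto X_t$ is $\Crm^1$ in the mass norm, and $\dot X_t=\partial Y_t$, then $\partial S=\delta_{t_1}\times X_{t_1}-\delta_{t_0}\times X_{t_0}$.
\end{lemma}

\begin{proof}
For a $k$-form $\omega=\alpha_t+\di t\wedge\beta_t$ we have $\di\omega=\di_x\alpha_t+\di t\wedge(\dot\alpha_t-\di_x\beta_t)$. Hence
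\begin{equation}\label{BdryCalc}
S(\di\omega)=\int_J\partial Y_t(\alpha_t)+X_t(\dot\alpha_t)-\partial X_t(\beta_t)\dd t=\int_J\frac{\di}{\di t}\big[X_t(\alpha_t)\big]\dd t.\qedhere
\end{equation}
\end{proof}

\begin{theorem}[Equality Theorem]\label{tm:Equality}
Let $T_0,T_1\in\Zrm_k(K)$. Then $\di_K(T_0,T_1)=\Fbf_K^\circ(T_1-T_0)$. If this number is finite, there is a Lipschitz trajectory in $K$ from $T_0$ to $T_1$ that attains equality in both estimates of \eqref{Lower}.
\end{theorem}

\begin{proof}
By \eqref{Lower} we may assume that $T_1-T_0$ has a filling $R$ in $K$, which we choose with least mass. Take $X_t:=(1-t)T_0+tT_1$ and $Y_t:=R$ on $J=[0,1]$. The claim follows from Lemma \ref{lm:Bdry}, \eqref{AnsatzProps}, and the convexity of the mass.
\end{proof}

\subsection{Advected Trajectories}
The trajectory just constructed is not advected unless $\Vert R\Vert\ll\Vert T_0\Vert+\Vert T_1\Vert$. To remedy this, we need a singular measure that still averages a given function well.

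\begin{lemma}\label{lm:Singular}
Let $w\in\Lrm^1(\R)$ be non-negative. There is an atomless probability measure $\nu$ on $[0,1]$ with $\Lsc^1(\supp\nu)=0$ and $w*\nu\in\Lrm^\infty(\R)$.
\end{lemma}

\begin{proof}
By covering the sets $\{2^{l-1}<w\le2^l\}$, $l\in\Z$, efficiently with intervals, we find $c_i\ge0$ and intervals $I_i$ with $0<|I_i|\le1$ such that $w\le\sum_ic_i\mathbf 1_{I_i}$ and $\sum_ic_i|I_i|<\infty$. Put $p_0:=0$ and choose integers $p_n\ge p_{n-1}+2$ with
\[
\sum_{|I_i|\le2^{-p_n}}c_i|I_i|\le4^{-n}\qquad\text{for }n\ge1.
\]
Let $\nu$ be the law of a random number in $[0,1]$ whose binary digits in the positions $p_1,p_2,\dots$ vanish, the other digits being independent and uniform. This measure has no atoms, and $\Lsc^1(\supp\nu)\le2^{-n}$ for every $n$.

Let $I$ be an interval with $2^{-p_{n+1}}<|I|\le2^{-p_n}$, where $n\geq0$. Then $2^{-q-1}<|I|\le2^{-q}$ for an integer $q\in[p_n,p_{n+1})$. Two dyadic intervals of length $2^{-q}$ cover $I$, and each has measure at most $2^{n-q}$. Thus $\nu(I)\le2^{n+2}|I|$. For every $t$ we conclude that
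\[
(w*\nu)(t)\le\sum_ic_i\,\nu(t-I_i)\le4\sum_ic_i|I_i|+\sum_{n\ge1}2^{n+2}4^{-n}<\infty.\qedhere
\]
\end{proof}

\begin{theorem}[Sweeping Theorem]\label{tm:Sweep}
Let $T_0,T_1\in\Zrm_k(K)$, let $R\in\Nrm_{k+1}(K)$ be simple with $\partial R=T_1-T_0$, and let $\eps>0$. There is a Lipschitz trajectory $S$ in $K$ from $T_0$ to $T_1$, advected by a field $b$, with
\[
\Var(S)=\Act(S,b)=\Mbf(R),\qquad\Linf S\le\max\{\Mbf(T_0),\Mbf(T_1)\}+\eps.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1: The direction.} For a non-zero $(k+1)$-vector $\xi$, the covectors $\zeta$ with $\xi\res\zeta=0$ form a proper subspace. By Fubini's theorem there is therefore an affine function $f$ with $|\nabla f|=1$ such that
\[
\tau:=\vec R\res\di f\ne0\qquad\Vert R\Vert\text{-a.e.}
\]
We may assume that $0\le f\le D:=\diam K$ on $K$. The coarea formula \cite[4.3.2]{Federer} shows that $f_\#\Vert R\res\di f\Vert\ll\Lsc^1$. Since $\tau\ne0$, it follows that $f_\#\Vert R\Vert=w\Lsc^1$, where $w\in\Lrm^1(\R)$ vanishes outside $[0,D]$.

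Let $P(x)$ be the orthogonal projection onto the span of $\vec R(x)$, and let $v:=P\nabla f/|P\nabla f|^2$. Writing $\vec R$ as a product of orthonormal vectors, the first being $v/|v|$, we see that
\begin{equation}\label{Factor}
\vec R=v\wedge\tau,\qquad|v|\,\Vert\tau\Vert=1,\qquad\Vert\tau\Vert\le1\qquad\Vert R\Vert\text{-a.e.}
\end{equation}

\textbf{Step 2: The trajectory.} Take $\nu$ from Lemma \ref{lm:Singular} and put $B:=\Vert w*\nu\Vert_\infty$ and $A:=D+1$. For $n\ge1$, let $\nu_n$ be the average of the translates of $\nu$ by $0,A,\dots,(n-1)A$. As $w*\nu$ vanishes outside $[0,A]$, we have $w*\nu_n\le B/n$ a.e. Define
\[
G(s):=\nu_n((-\infty,s]),\qquad\Theta_t(x):=G(t-f(x)).
\]
On $K$ we have $\Theta_t=0$ for $t\le0$, $\Theta_t=1$ for $t\ge nA$, and
\begin{equation}\label{Osc}
\frac in\le\Theta_t\le\frac{i+1}n\qquad\text{for } t\in[iA,(i+1)A],\ 0\le i<n.
\end{equation}
Let $\lambda$ be the image of $\nu_n\otimes\Vert R\Vert$ under $(s,x)\mapsto(s+f(x),x)$. Its spatial marginal is $\Vert R\Vert$ and its time marginal is $(w*\nu_n)\Lsc^1$. So it disintegrates as $\lambda=\int\delta_t\times\lambda_t\dd t$ with $\lambda_t(K)\le B/n$. Define $S$ by \eqref{Ansatz} on $J:=[-1,nA+1]$, with
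\begin{equation}\label{XY}
X_t:=(1-\Theta_t)T_0+\Theta_tT_1+\tau\lambda_t,\qquad Y_t:=\vec R\,\lambda_t.
\end{equation}
By \eqref{AnsatzProps} and \eqref{Osc}, $t\mapsto\Var(S;(-1,t))$ is Lipschitz, $\Var(S;J)=\Mbf(R)$, and
\[
\Mbf(S(t))\le\max\{\Mbf(T_0),\Mbf(T_1)\}+\frac{\Mbf(T_1)+B}n\qquad\text{for a.e.\ }t.
\]
We fix $n$ so that the last term is at most $\eps$.

\textbf{Step 3: The boundary.} Repeat the definition of $S$ with $\nu_n$ replaced by its mollification at a scale $\eta<1$, and call the result $S^\eta$. Now $G$ is smooth and $\lambda_t=G'(t-f)\Vert R\Vert$. By \eqref{Product}, the formulae \eqref{XY} become
\[
X_t=T_0+\partial(\Theta_tR),\qquad Y_t=\dot\Theta_tR.
\]
Lemma \ref{lm:Bdry} yields $\partial S^\eta=\delta_{nA+1}\times T_1-\delta_{-1}\times T_0$. As $\eta\to0$, the distribution functions converge uniformly, since $\nu_n$ has no atoms. The terms involving $\lambda$ act on a test form $\omega$ by integrating the continuous function
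\[
s\mapsto\int\big\langle e_0\wedge\tau(x)+\vec R(x),\,\omega(s+f(x),x)\big\rangle\dd\Vert R\Vert(x)
\]
against $\nu_n$ or its mollification. Hence $S^\eta\wkto S$, and $S$ has the same boundary.

\textbf{Step 4: The velocity.} The measure $\lambda$ is concentrated on the closed set
\[
E:=\{(t,x):t-f(x)\in\supp\nu_n\}.
\]
Since $\Lsc^1(\supp\nu_n)=0$, Fubini's theorem shows that $E$ is a null set for $\Lsc^1\otimes(\Vert T_0\Vert+\Vert T_1\Vert)$. Put $b(t,x):=\mathbf 1_E(t,x)v(x)$. For a.e.\ $t$, \eqref{Factor} gives
\[
b_t\wedge X_t=(v\wedge\tau)\lambda_t=Y_t,\qquad\int|b_t|\dd\Vert X_t\Vert=\lambda_t(K).
\]
So $S$ is advected by $b$ and its action is $\Mbf(R)$. It remains to map $J$ affinely onto $[0,1]$ and to rescale $b$ accordingly, which does not change the action.
\end{proof}

Theorem \ref{tm:Sweep}, Lemma \ref{lm:Rect}, and \eqref{Lower} immediately give the following formula.

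\begin{corollary}\label{cr:BB}
Suppose that $k\in\{0,d-2,d-1\}$, or that $K$ is subanalytic or the closure of a $\Crm^0$ domain. For $T_0,T_1\in\Zrm_k(K)$ and $\eps>0$,
\[
\Fbf_K^\circ(T_1-T_0)=\inf\Act(S,b),
\]
where $S$ ranges over the advected Lipschitz trajectories in $K$ from $T_0$ to $T_1$ with $\Linf S\le\max\{\Mbf(T_0),\Mbf(T_1)\}+\eps$. In the first case the infimum is attained when finite.
\end{corollary}

\begin{remark}
One cannot take $\eps=0$. Let $K:=\{(y,z)\in\R^2\times[-1,1]:|y|=2-z^2\}$ and let $T_0,T_1$ be its two boundary circles, oriented by the angular form $\di\vartheta$. Every trajectory from $T_0$ to $T_1$ satisfies $2\pi=S(t)(\di\vartheta)\le\int|y|^{-1}\dd\Vert S(t)\Vert$. If $\Linf S\le2\pi$, the slices are therefore carried by the two circles. If $S$ is also advected, the normal $2$-current $\pbf_*S$ is carried by them too, and so it vanishes \cite[4.1.20]{Federer}. This contradicts $\partial\pbf_*S=T_1-T_0$.
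\end{remark}

\section{The Sharp Space-Time Connectivity Theorem}

\subsection{Quickly Contractible Sets}
Some assumption on $K$ is needed in Theorem \ref{tm:Main}. For example, let $K\subset\R^2$ be the union of the segments from the origin to $(1,0)$ and to the points $(1,1/j)$. Then $\delta_{(1,1/j)}\wkto\delta_{(1,0)}$, but every filling of the difference in $K$ has mass at least $1$. The following local condition turns out to be sufficient.

\begin{definition}
A compact set $K\subset\R^d$ is \textbf{quickly contractible} if each $x\in K$ admits $L\ge1$ with the following property: For all small $\eps>0$ there are a neighbourhood $V$ of $x$ in $K$ and an $L$-Lipschitz map $h\colon[0,\eps]\times V\to K$ such that $h(0,y)=y$ for $y\in V$ and $h(\eps,\cdot)$ is constant.
\end{definition}

\begin{lemma}\label{lm:Examples}
The sets in Theorem \ref{tm:Main} are quickly contractible.
\end{lemma}

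\begin{proof}
If $\sigma$ is a Lipschitz retraction onto $K$, take $V:=K\cap B(x,\eps)$ and $h(t,y):=\sigma(y+(t/\eps)(x-y))$.

If $K=\overline\Omega$, take $v$ from \eqref{Good} and $r\le\eps$ with $B(x+\eps v,r)\subset\Omega$. On $V:=K\cap B(x,r)$, set $h(t,y):=y+tv$ for $t\le\eps$ and $h(t,y):=x+\eps v+(2-t/\eps)(y-x)$ for $\eps\le t\le2\eps$. This is a $2$-Lipschitz contraction in time $2\eps$.

If $K$ is subanalytic, we use G.~Valette's Lipschitz conic structure theorem \cite[Theorem 1.4]{VV}. For small $\varrho$, it provides a Lipschitz homeomorphism $H$ from the cone with vertex $x$ over $K\cap\partial B(x,\varrho)$ onto $K\cap\overline B(x,\varrho)$ which preserves the distance to $x$, and for which the maps
\[
r_s(y):=H\big(x+s(H^{-1}(y)-x)\big),\qquad s\in[0,1],
\]
are $Cs$-Lipschitz. Since $|r_s(y)-r_{s'}(y)|\le\Lip(H)|s-s'||y-x|$, the map $h(t,y):=r_{1-t/\eps}(y)$ is $(C+\Lip(H))$-Lipschitz on $[0,\eps]\times(K\cap B(x,\eps))$.
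\end{proof}

\begin{lemma}\label{lm:Small}
Let $K$ be quickly contractible. For $\eps>0$ there is $r(\eps)\in(0,\eps]$ with the following property: Every $Z\in\Zrm_l(K)$ with $\diam\supp Z\le r(\eps)$, and with $Z(1)=0$ if $l=0$, bounds a current $R\in\Nrm_{l+1}(K)$ that is supported within distance $\eps$ of $\supp Z$ and satisfies $\Mbf(R)\le\eps\Mbf(Z)$.
\end{lemma}

\begin{proof}
For each $x\in K$ take a contraction $h$ of a relatively open neighbourhood $V_x$ in time $\eps'\le\eps L^{-d-1}$. Let $r(\eps)$ be smaller than a Lebesgue number of the cover $(V_x)$. Then $\supp Z$ lies in some $V_x$, and $R:=-h_*(\cur{0,\eps'}\times Z)$ has the stated properties by the homotopy formula.
\end{proof}

\subsection{Flat Norms on Quickly Contractible Sets}
For Lipschitz neighbourhood retracts, the two assertions below are due to Federer and Fleming \cite{FF} and to Federer \cite{Federer74}, respectively. For subanalytic sets, (b) follows from the linear isoperimetric inequality of De~Pauw and Hardt \cite{DH}.

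\begin{proposition}\label{pp:Flat}
Let $K$ be quickly contractible and let $k\ge0$.
\begin{enumerate}
\item[(a)] If $T_j\in\Nrm_k(K)$, $\sup_j(\Mbf(T_j)+\Mbf(\partial T_j))<\infty$, and $T_j\wkto0$, then $\Fbf_K(T_j)\to0$.
\item[(b)] There is $C$ such that $\Fbf_K^\circ\le C\Fbf_K$ on $\Brm_k(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (a) by induction on $k$. Fix $\eps>0$ and put $r_1:=r(\eps)$ and $r_2:=r(r_1/4)$. Take a finite smooth partition of unity on $K$ whose members have supports of diameter less than $r_2$. For a member $\varphi$, set $X_j:=\varphi T_j$. The masses of these pieces add up to $\Mbf(T_j)$ and $\eps$ is arbitrary, so it suffices to show that
\begin{equation}\label{Piece}
\Fbf_K(X_j)\le\eps\Mbf(X_j)+o(1)\qquad\text{as }j\to\infty.
\end{equation}

If $k=0$, then $X_j(1)\to0$. We obtain \eqref{Piece} by applying Lemma \ref{lm:Small} to $X_j-X_j(1)\delta_x$, where $x\in K\cap\supp\varphi$.

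Let $k\ge1$. By \eqref{Product}, the cycles $\partial X_j$ have bounded masses, and they tend weakly* to $0$. The induction hypothesis gives $\partial X_j=\partial A_j+B_j$ with normal currents $A_j,B_j$ in $K$ whose masses tend to $0$. Let $\psi$ be a smooth function with $\psi=1$ near $\supp\varphi$ and $\diam\supp\psi\le r_2$. Then
\[
\partial(X_j-\psi A_j)=\psi B_j+A_j\res\di\psi.
\]
This boundary is supported in $\supp\psi$ and its mass tends to $0$. By Lemma \ref{lm:Small} it equals $\partial A_j'$, where $A_j'\in\Nrm_k(K)$ is supported within distance $r_1/4$ of $\supp\psi$ and $\Mbf(A_j')\to0$. The cycle $X_j-\psi A_j-A_j'$ has support of diameter at most $r_2+r_1/2\le r_1$. A second application of Lemma \ref{lm:Small} gives \eqref{Piece}.

For (b), we first claim that $\Fbf_K^\circ\le C\Mbf$ on $\Brm_k(K)$ for some $C\ge1$. Otherwise there are $T_j\in\Brm_k(K)$ with $\Fbf_K^\circ(T_j)=1$ and $\Mbf(T_j)\to0$. Along a subsequence, their least-mass fillings $R_j$ converge weakly* to a cycle $R$. By (a) in dimension $k+1$, we have $R_j-R=\partial A_j+B_j$ with $B_j\in\Nrm_{k+1}(K)$ and $\Mbf(B_j)\to0$. But $\partial B_j=T_j$, which is a contradiction. Finally, for $T\in\Brm_k(K)$ and $A\in\Nrm_{k+1}(K)$, the claim gives $\Fbf_K^\circ(T)\le\Mbf(A)+C\Mbf(T-\partial A)$. This proves (b).
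\end{proof}

\subsection{Proof of the Main Theorem}
By Lemma \ref{lm:Examples}, the next result contains Theorem \ref{tm:Main}.

\begin{theorem}\label{tm:Full}
Let $K$ be quickly contractible, and let $T_j,T\in\Zrm_k(K)$ with $\sup_j\Mbf(T_j)<\infty$. Then
\[
\di_K(T_j,T)\to0\quad\Longleftrightarrow\quad T_j\wkto T\text{ and }T-T_j\in\Brm_k(K)\text{ for large }j.
\]
In this case, conclusion \textup{(i)} of Theorem \ref{tm:Main} holds. Conclusion \textup{(ii)} holds if $k\in\{0,d-2,d-1\}$ or if $K$ is as in Theorem \ref{tm:Main}.
\end{theorem}

\begin{proof}
By Theorem \ref{tm:Equality}, $\di_K(T_j,T)=\Fbf_K^\circ(T-T_j)$. This gives the implication from left to right, and Proposition \ref{pp:Flat} gives the converse. Conclusion (i) then follows from Theorem \ref{tm:Equality} and \eqref{Lower}.

For (ii), take least-mass fillings $R_j$ of $T-T_j$, so that $\Mbf(R_j)\to0$. If $k\in\{0,d-2,d-1\}$, they are simple. In the other case, Lemma \ref{lm:Rect} replaces them by simple fillings whose masses still tend to $0$. Apply Theorem \ref{tm:Sweep} with $\eps=1/j$. Lower semicontinuity gives $\Mbf(T)\le\Mbf(T_j)+o(1)$, and hence $\Mbf(T_j)\le\Linf{S_j'}\le\Mbf(T_j)+o(1)$.
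\end{proof}

We do not know whether (ii) holds in every quickly contractible set when $1\le k\le d-3$.

\section{Integral Trajectories}

In this section $C$ denotes constants that may change from line to line.

\subsection{The Sharp Estimate}
Let $K$ be a compact Lipschitz neighbourhood retract, with retraction $\sigma$.

\begin{lemma}\label{lm:Contract}
Let $k\ge1$. There are $C,\varrho_0>0$ such that, for $\varrho\le\varrho_0$, every cycle $Z\in\Irm_k(K)$ with $\diam\supp Z\le\varrho$ is joined to $0$ by an integral Lipschitz trajectory $S$ in $K$ with
\[
\Var(S)\le C\varrho\Mbf(Z),\qquad\Linf S\le C\Mbf(Z).
\]
If $k=1$ or $K$ is the closure of a Lipschitz domain, the second estimate can be replaced by
\begin{equation}\label{SharpContract}
\Linf S\le\Mbf(Z)+C\sqrt\varrho\,(1+\Mbf(Z)).
\end{equation}
\end{lemma}

\begin{proof}
For the first statement, take $p\in\supp Z$, push $Z\triangleright p$ forward by $\mathrm{id}_\R\times\sigma$, and use \eqref{Cone}.

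In a Lipschitz domain there is a point $p$ within distance $C\varrho$ of $\supp Z$ for which the cone itself lies in $[0,1]\times K$. Indeed, if $K$ is locally the epigraph of an $\ell$-Lipschitz function, we can take $p=x+(\ell+1)\varrho e_d$ for any $x\in\supp Z$; away from the boundary we take $p=x$. Now \eqref{Cone} gives \eqref{SharpContract}.

Let $k=1$ and put $\delta:=\sqrt\varrho\le1$. By \cite[4.2.25]{Federer}, $Z$ is a countable sum of closed Lipschitz curves in $\supp Z$ of total length $\Mbf(Z)$. Select finitely many of them so that the others have total length at most $\delta\Mbf(Z)$. Cut each selected curve that is longer than $\delta$ into arcs with lengths in $[\delta/2,\delta]$. There are at most $2\Mbf(Z)/\delta$ arcs. Close each arc with the image of its chord under $\sigma$, which has length at most $\Lip(\sigma)\delta^2$.

Let $Z_1,\dots,Z_n$ be the closed arcs and the uncut selected curves, and put $Z_0:=Z-\sum_{i\geq1}Z_i$. These cycles have supports of diameter at most $C\varrho$, and
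\[
\sum_{i=0}^n\Mbf(Z_i)\le(1+C\delta)\Mbf(Z),\qquad\max_{0\le i\le n}\Mbf(Z_i)\le C\delta(1+\Mbf(Z)).
\]
Contract them one after another by the first statement, keeping the remaining ones at rest. The resulting trajectory has variation at most $C\varrho\Mbf(Z)$ and satisfies \eqref{SharpContract}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:Integral}\textup{(i)}]
Let $g_j$ be the infimum of $\max\{\Var(S),\Linf S-\Mbf(T_j)\}$ over all integral Lipschitz trajectories in $K$ from $T_j$ to $T$. In view of \eqref{Lower}, we must show that $g_j\to0$. It suffices to find, for each $\eta>0$ and within each subsequence, a further subsequence with $\limsup g_j\le\eta$.

If $k=0$, we may assume that $T_j=\sum_{i=1}^ns_i\delta_{x_{j,i}}$ with $n=\Mbf(T_j)$, fixed signs $s_i$, and $x_{j,i}\to x_i$. Moving each $x_{j,i}$ to $x_i$ along a retracted segment shows that $g_j\to0$.

Let $k\ge1$. The Connectivity Theorem of Federer and Fleming \cite[Theorem 7.1]{FF} provides, for large $j$, currents $Q_j\in\Irm_{k+1}(K)$ with $\partial Q_j=T-T_j$ and $\Mbf(Q_j)\to0$. Passing to a subsequence, we may assume that $\sum_j\Mbf(Q_j)<\infty$ and $\Vert T_j\Vert\wkto\mu$. Then $\Vert T\Vert\le\mu$ and $\Mbf(T_j)\to\mu(K)$.

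Fix $\varrho\le\varrho_0$ and consider a grid of open cubes of diameter $\varrho$. Let $U_1,\dots,U_m$ be those whose closures meet $K$. For almost every translate of the grid, the faces are null for $\mu$ and for all $\Vert T_j\Vert$ and $\Vert Q_j\Vert$, and the cycles $Z_{j,i}:=\partial(Q_j\res U_i)$ are integral. By the slicing inequality \cite[4.2.1]{Federer}, the mean over all translates of
\[
\epsilon_j:=\sum_i\Mbf\big(Z_{j,i}-(T-T_j)\res U_i\big)
\]
is at most $C\Mbf(Q_j)/\varrho$. So we can choose the translate in such a way that also $\epsilon_j\to0$.

Set $T_j^i:=T_j+Z_{j,1}+\dots+Z_{j,i}$, so that $T_j^0=T_j$ and $T_j^m=T$. Up to an error of mass at most $\epsilon_j$, the cycle $T_j^i$ equals $T$ on $U_1,\dots,U_i$ and equals $T_j$ on the other cubes. Since $\Vert T\Vert\le\mu$, we get, for $1\le i\le m$,
\begin{align*}
\limsup_{j\to\infty}\Mbf(T_j^i)&\le\mu(K)-\mu(U_i)+\Vert T\Vert(U_i),\\
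\limsup_{j\to\infty}\Mbf(Z_{j,i})&\le\mu(U_i)+\Vert T\Vert(U_i).
\end{align*}
Let $S_{j,i}$ contract $Z_{j,i}$ as in Lemma \ref{lm:Contract}. Then $\cur{0,1}\times T_j^i-S_{j,i}$ joins $T_j^{i-1}$ to $T_j^i$. The concatenation $S_j$ of these $m$ trajectories satisfies $\limsup_j\Var(S_j)\le C\varrho\mu(K)$. If \eqref{SharpContract} is available, then
\[
\limsup_{j\to\infty}\Linf{S_j}\le\mu(K)+2\max_i\Vert T\Vert(U_i)+C\sqrt\varrho\,(1+\mu(K)).
\]
In the remaining case, $\mu$ has no atoms and $\limsup_j\Linf{S_j}\le\mu(K)+C\max_i\mu(U_i)$. The measure $\Vert T\Vert$ has no atoms because $k\ge1$. For a finite atomless measure on $K$, the largest measure of a set of diameter $\varrho$ tends to $0$ with $\varrho$. So $\limsup g_j\le\eta$ if $\varrho$ is small.
\end{proof}

\subsection{A Rigid Periodic Cycle}
Fix $k\ge2$ and put $N:=k+2$. From now on constants depend only on $k$, and $B_r:=B(0,r)\subset\R^N$.

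In $\R^4=\mathbb C^2$, consider the planes $\mathbb C\times\{q\}$ and $\{p\}\times\mathbb C$ with $p,q\in\Z+\mathrm i\Z$ and with their complex orientations. In coordinates centred at a lattice point, their union is locally $\{zw=0\}$. At every lattice point, replace this set by $\{zw=\eta\chi(z,w)\}$. Here $\chi$ is a cut-off function supported in the ball of radius $1/4$ and equal to $1$ near its centre, and $\eta>0$ is small and fixed. This joins the two planes by an annulus and produces a smooth oriented surface $\Sigma_0$. The surface is connected because each plane of the first family meets each plane of the second.

Let $\Sigma:=\Sigma_0\times\R^{k-2}$. It is a connected, oriented, properly embedded, $\Z^N$-periodic $k$-manifold without boundary, and $0\notin\Sigma$. Each replacement adds a compactly supported cycle, and such a cycle vanishes on constant forms. Therefore
\[
\int_{\Sigma\cap[0,1)^N}\vec\Sigma\dd\Hsc^k=\xi:=(e_1\wedge e_2+e_3\wedge e_4)\wedge e_5\wedge\dots\wedge e_N.
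\]
The essential property of $\xi$ is that
\begin{equation}\label{Elliptic}
\xi\res\di x_1,\ \dots,\ \xi\res\di x_N\quad\text{are non-zero and mutually orthogonal.}
\end{equation}
We use the connectedness of $\Sigma$ at the scale of the lattice, and \eqref{Elliptic} at large scales.

\begin{lemma}\label{lm:Micro}
For $r_1>0$ there are $r_2>r_1$ and $C=C(k,r_1)$ such that, for every cycle $T\in\Irm_k(\R^N)$ and every $z\in\Z^N$, there is $a_z\in\Z$ with
\[
\big\Vert T-a_z\cur\Sigma\big\Vert(B(z,r_1))\le C\Vert T\Vert(B(z,r_2)\setminus\Sigma).
\]
\end{lemma}

\begin{proof}
By periodicity we may take $z=0$. As $T$ is integer rectifiable, $T=\theta\cur\Sigma+E$, where $\theta$ is integer-valued and $E:=T\res(\R^N\setminus\Sigma)$. Choose a bounded connected smooth domain $D\subset\Sigma$ containing $\Sigma\cap B_{r_1}$. Let $\pi$ be the nearest-point projection on a thin tubular neighbourhood of $\Sigma$. Let $\chi$ be a smooth cut-off function supported in this neighbourhood and equal to $1$ near $\Sigma$. Take $r_2>r_1$ with $\pi^{-1}(D)\subset B_{r_2}$, and set $m:=\Vert E\Vert(B_{r_2})$.

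The current $\pi_*(\chi T)$ is normal and top-dimensional in $\Sigma$, so it equals $g\cur\Sigma$ with $g\in\mathrm{BV}(\Sigma)$. Moreover,
\[
(g-\theta)\cur\Sigma=\pi_*(\chi E),\qquad\partial(g\cur\Sigma)=-\pi_*(E\res\di\chi).
\]
Hence $\Vert g-\theta\Vert_{\Lrm^1(D)}+|\nabla g|(D)\le Cm$. The Poincar\'e inequality on $D$ gives $c\in\R$ with $\Vert\theta-c\Vert_{\Lrm^1(D)}\le Cm$. If $a_0$ is an integer nearest to $c$, then $|\theta-a_0|\le2|\theta-c|$, and the lemma follows.
\end{proof}

Fix a covector $\xi^*$ with $\langle\xi,\xi^*\rangle=1$ and a radial function $\phi\in\Crm_c^\infty(B_1)$ with $\int\phi=1$.

\begin{lemma}\label{lm:Macro}
There is $\delta_0>0$ with the following property. Let $F$ be a smooth $k$-vector field on $\R^N$ with $\partial(F\Lsc^N)=0$, and suppose that $\Vert F-a\xi\Vert_{\Lrm^1(B_3)}\le\delta_0$ for a measurable $a\colon B_3\to\Z$. Then $c:=\int\phi\,\langle F,\xi^*\rangle\dd x$ satisfies $\dist(c,\Z)\le1/3$.
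\end{lemma}

\begin{proof}
Put $g:=\langle F,\xi^*\rangle$ and $E:=F-g\xi$. Both $g-a$ and $E$ have norm at most $C\delta_0$ in $\Lrm^1(B_3)$. The boundary condition reads
\[
\sum_i\partial_ig\;(\xi\res\di x_i)=-\sum_j\partial_jE\res\di x_j.
\]
By \eqref{Elliptic}, this implies
\begin{equation}\label{Grad}
\partial_ig=\sum_j\partial_jE_{ij},\qquad i=1,\dots,N,
\end{equation}
where the $E_{ij}$ are fixed linear combinations of the components of $E$.

Let $\chi\in\Crm_c^\infty(B_3)$ equal $1$ on $B_2$, let $\Gamma$ be the fundamental solution of the Laplacian, and set $v:=\sum_{i,j}\partial_i\partial_j\Gamma*(\chi E_{ij})$. By \eqref{Grad}, $g-v$ is harmonic in $B_2$. The mean value property gives
\[
g=v-v*\phi+g*\phi\qquad\text{on }B_1.
\]
The functions $\Gamma*\partial_i\partial_j\phi$ are bounded, so $|v*\phi|\le C\delta_0$. By \eqref{Grad} we also have $|\nabla(g*\phi)|\le C\delta_0$ on $B_1$, while $(g*\phi)(0)=c$. Therefore
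\[
|a-c|\le|a-g|+|v|+C\delta_0\qquad\text{on }B_1.
\]
The weak-type $(1,1)$ estimate for second derivatives of the Newtonian potential \cite[Chapters II, III]{Stein} gives $\Lsc^N(\{|v|>1/9\})\le C\delta_0$. Chebyshev's inequality gives the same bound for $B_1\cap\{|a-g|>1/9\}$. If $\delta_0$ is small, there is thus a point of $B_1$ at which $|a-c|\le1/3$.
\end{proof}

\begin{proposition}\label{pp:Gap}
There is $\delta>0$ such that, for all large $n$, there is a smooth $k$-form $\omega_n$ with compact support in $B_{4n}$ and $\cur\Sigma(\omega_n)=1$ for which every cycle $T\in\Irm_k(\R^N)$ satisfies
\[
\Vert T\Vert(B_{4n}\setminus\Sigma)\le\delta n^N\quad\Longrightarrow\quad\dist(T(\omega_n),\Z)\le\tfrac13.
\]
\end{proposition}

\begin{proof}
Take $\psi\in\Crm_c^\infty(\R^N)$ with $\sum_{z\in\Z^N}\psi(\cdot+z)=1$. By periodicity, $\cur\Sigma*\psi\equiv\xi$. Define $\omega_n(x):=\xi^*\int\phi(y)\psi(ny-x)\dd y$, so that
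\[
T(\omega_n)=\int\phi\,\langle F,\xi^*\rangle\dd y,\qquad\text{where } F(y):=(T*\psi)(ny).
\]
In particular, $\cur\Sigma(\omega_n)=1$. Choose $r_1$ with $[0,1]^N-\supp\psi\subset B_{r_1}$. Lemma \ref{lm:Micro} gives
\[
|(T*\psi)(x)-a_z\xi|\le C\Vert T\Vert(B(z,r_2)\setminus\Sigma)\qquad\text{for }x\in z+[0,1)^N.
\]
Put $a(y):=a_z$ when $ny\in z+[0,1)^N$, and sum over the cells that meet $B_{3n}$. The balls $B(z,r_2)$ have bounded overlap and, for large $n$, lie in $B_{4n}$. Hence
\[
\Vert F-a\xi\Vert_{\Lrm^1(B_3)}\le Cn^{-N}\Vert T\Vert(B_{4n}\setminus\Sigma)\le C\delta.
\]
Lemma \ref{lm:Macro} applies if $C\delta\le\delta_0$.
\end{proof}

\subsection{The Counterexample}
It remains to construct a set $K$ in which small copies of $\Sigma$ are cheap and everything else is expensive.

\begin{lemma}\label{lm:Wrinkle}
Let $W\subset\R^N$ be compact and non-empty. There is a Lipschitz map $u\colon\R^N\to\R^6$ that vanishes on $W$ such that, for $L\ge1$, the graph map $\Phi(x):=(x,Lu(x))$ satisfies
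\[
\Mbf(\Phi_*X)\ge L\Vert X\Vert(\R^N\setminus W)\qquad\text{for all }X\in\Irm_k(\R^N).
\]
\end{lemma}

\begin{proof}
Let $\chi\colon\R\to[0,1]$ be Lipschitz, equal to $1$ on $[1,2]$, and supported in $[3/4,5/2]$. For $l\in\{1,2,3\}$ and $p\in\{0,1\}$, define
\[
u_{l,p}(x):=\sum_{m\in p+2\Z}2^{-m}\,\chi\big(2^m\dist(x,W)\big)\,\dist(2^mx_l,\Z).
\]
The summands are non-negative, uniformly Lipschitz, and disjointly supported. The sum is therefore their supremum, and so it is Lipschitz. It vanishes on $W$.

For each $l$, the set $\R^N\setminus W$ is covered by countably many closed sets, on each of which $u_{l,0}$ or $u_{l,1}$ has the form $\pm x_l+\mathrm{const}$. Tangential derivatives are local. So, at $\Vert X\Vert$-a.e.\ $x\notin W$, the tangential derivative of $u:=(u_{l,p})$ satisfies $|Du(x)v|^2\ge v_1^2+v_2^2+v_3^2$ for all tangent vectors $v$. Since $N=k+2$, the tangent plane contains a unit vector in $\R^3\times\{0\}$. Thus the tangential derivative of $\Phi$ has a singular value at least $L$, and all its singular values are at least $1$. As $\Phi$ is injective, the area formula gives the claim.
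\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:Integral}\textup{(ii)}]
For large $n$, choose a regular value $\varrho\in(4n,5n)$ of $|x|$ on $\Sigma$. Put $g(x):=\varrho x/|x|$ and
\[
Y_n:=\cur{\Sigma\cap B_\varrho}-g_*\cur{\Sigma\cap B_\varrho}.
\]
This is an integral cycle in $B_{5n}$ that agrees with $\cur\Sigma$ in $B_{4n}$. Since $\Sigma$ is periodic, $0\notin\Sigma$, and $k<N$, we have $\int_{\Sigma\cap B_\varrho}(\varrho/|x|)^k\dd\Hsc^k\le C\varrho^N$. Consequently,
\begin{equation}\label{MassY}
C^{-1}n^N\le\Mbf(Y_n)\le Cn^N.
\end{equation}
Let $s_n:=\Mbf(Y_n)^{-1/k}$, so that $ns_n\le Cn^{-2/k}\to0$. For $j\ge1$, choose a large $n_j$ with $5n_js_{n_j}\le2^{-j-2}$, and set
\[
\Psi_j(x):=2^{-j}e_1+s_{n_j}x,\qquad X_j:=(\Psi_j)_*Y_{n_j}.
\]
The cycles $X_j$ have mass $1$ and lie in the disjoint balls $B(2^{-j}e_1,2^{-j-2})$. Filling them with cones shows that $X_j\wkto0$.

Apply Lemma \ref{lm:Wrinkle} to the compact set $W:=\{0\}\cup\bigcup_j\supp X_j$, and define
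\[
K:=\Phi([-1,1]^N)\subset\R^{k+8},\qquad T_j:=\Phi_*X_j.
\]
Let $\mathbf q\colon\R^{N+6}\to\R^N$ be the coordinate projection. Composing $\mathbf q$, the nearest-point projection onto the cube, and $\Phi$ gives a Lipschitz retraction onto $K$. Since $u=0$ on $W$, we have $\Mbf(T_j)=1$ and $T_j\wkto0$.

Now let $S$ be an integral Lipschitz trajectory in $K$ from $T_j$ to $0$, and write $n:=n_j$. For a.e.\ $t$, the current $X(t):=(\Psi_j^{-1}\circ\mathbf q)_*S(t)$ is an integral cycle. The function $t\mapsto X(t)(\omega_n)$ has a continuous representative that runs from $Y_n(\omega_n)=1$ to $0$. It therefore lies in $(1/3,2/3)$ for a set of times of positive measure. At almost all of these times, Proposition \ref{pp:Gap} gives
\[
\Vert X(t)\Vert(B_{4n}\setminus\Sigma)>\delta n^N.
\]
The set $\Psi_j(B_{4n}\setminus\Sigma)$ is disjoint from $W$, and $S(t)=\Phi_*\mathbf q_*S(t)$. By Lemma \ref{lm:Wrinkle} and \eqref{MassY},
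\[
\Linf S\ge L\,s_n^k\,\delta n^N=\frac{L\delta n^N}{\Mbf(Y_n)}\ge\frac{\delta}{C}\,L.
\]
The constants $\delta$ and $C$ depend only on $k$, so the theorem follows by taking $L$ large.
\end{proof}

\end{document}
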